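\documentclass[11pt,a4paper,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{ques}{Question}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}
\title{Flatness and H-unitality of the Algebra of Approximable Operators on a Banach Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Abstract.} Willis proved that a Banach space $X$ has the approximation property exactly when the algebra of approximable operators on $X\oplus C_1$ is right flat, and exactly when it is right universally flat. We determine what remains of this theorem without the summand $C_1$. The two flatness conditions are equivalent on every Banach space, and we characterize the spaces on which they hold. They neither imply nor follow from the approximation property. In fact, there is a separable space with the approximation property whose algebra of compact operators is not spanned by its products, and so is not H-unital. On the other hand, the approximable operators on $X\oplus C_p$ form an H-unital algebra for every $X$.

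\section*{Introduction}

For real or complex Banach spaces $X$ and $E$, write $\F_0(X,E)$ for the bounded finite rank operators from $X$ to $E$. Its norm closure, the space of approximable operators, is $\F(X,E)$, and $\K(X,E)$ is the space of compact operators. We study the homological properties of the algebras $\F(E)=\F(E,E)$ and $\K(E)=\K(E,E)$.

Wodzicki asked in \cite{Wo1} when $\K(E)$ is H-unital. He showed in \cite{Wo2} that it has the stronger property of right universal flatness if $E$ has the bounded compact approximation property. Willis \cite[Theorem 1]{Wi} treated spaces of the form $E=X\oplus C_1$, where $C_1$ is Johnson's universal space. For these he proved that the approximation property of $E$, right flatness of $\F(E)$, and right universal flatness of $\F(E)$ are equivalent. He asked whether, for general $E$, the approximation property implies flatness (Question 2) or follows from it (Question 3). He also asked whether $\F(E)$ and $\K(E)$ are always H-unital, or at least spanned by their products (Questions 4 and 5), and singled out the H-unitality of $\F(X\oplus C_1)$.

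Theorem~\ref{char} below shows that right flatness and right universal flatness of $\F(E)$ are equivalent for every $E$, and gives a necessary and sufficient condition for them. Willis's theorem follows, with any $C_p$ in place of $C_1$. Theorem~\ref{noap} answers Question 3 in the negative. Theorem~\ref{example} constructs a space with the approximation property for which $\K(E)=\F(E)$ is not spanned by its products, and so settles Questions 2, 4 and 5. Theorem~\ref{hunital} shows that $\F(X\oplus C_p)$ is always H-unital.

The closest earlier result to Theorem~\ref{example} is due to Dales and Jarchow \cite{DJ}: products do not span $\F(E)$ when $E$ is Pisier's space \cite{Pi2}, on which every approximable operator is nuclear. That space fails the approximation property. The closest to Theorem~\ref{hunital} is Gr{\o}nb{\ae}k's work \cite{Gr} on self-inducedness, a low-degree analogue of H-unitality for completed tensor products.

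\section*{Homological Preliminaries}

A right module $M$ over a unital algebra $R$ is flat if and only if it satisfies the following criterion \cite[I.2.11]{Bou}. Whenever $\sum_i m_ib_i=0$, with finitely many $m_i\in M$ and $b_i\in R$, there are finitely many $y_j\in M$ and $a_{ji}\in R$ such that
\[
m_i=\sum_j y_ja_{ji}\ \text{ for all } i,\qquad \sum_i a_{ji}b_i=0\ \text{ for all } j.
\]
An algebra $A$ is \emph{right flat} if it is a flat right module over its unitization $A^\#$. It is \emph{right universally flat} if it is flat over every unital algebra containing it as a right ideal. It is \emph{H-unital} if the complex of algebraic tensor products
\begin{equation}\label{bar}
0\longleftarrow A\stackrel{\delta}{\longleftarrow}A\otimes A\stackrel{\delta}{\longleftarrow}A\otimes A\otimes A\longleftarrow\cdots
\end{equation}
is exact, where $\delta(a_0\otimes\dots\otimes a_r)=\sum_{j<r}(-1)^j a_0\otimes\dots\otimes a_ja_{j+1}\otimes\dots\otimes a_r$. Exactness at $A$ says that $A$ equals $A^2$, the span of its products.

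We take $E$ to be infinite dimensional, since otherwise $\F(E)$ has a unit and there is nothing to prove. Let $E^n$ be the $\ell_2$-sum of $n$ copies of $E$. We identify $\F(E^n,E^l)$ with the $l\times n$ matrices over $\F(E)$, and write $x\otimes f$ for the operator $y\mapsto f(y)x$. In \cite{Wi} right flatness is used with all the coefficients in the criterion taken from $\F(E)$ itself. It then reads as follows.
\begin{itemize}
\item[$(*)$] If $T\in\F(E^n,E)$, $b\in\F(E,E^n)$ and $Tb=0$, then there are $l$, $U\in\F(E^l,E)$ and $S\in\F(E^n,E^l)$ with $T=US$ and $Sb=0$.
\end{itemize}
Theorem~\ref{char} will show that the two readings agree.

For $\mathcal R\subseteq\F(X,E)$, let $\langle\mathcal R\rangle$ be the closed linear span of the operators $VT$ with $V\in\F_0(E)$ and $T\in\mathcal R$. The Lemma of \cite{Wi} states that every right multiplier on $\F(E)$ is continuous. So if $\F(E)$ is a right ideal in $R$, then $T\mapsto Tb$ is continuous for each $b\in R$. This has the following consequence.
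\begin{itemize}
\item[$(\dagger)$] Let $b_1,\dots,b_n\in R$. If the relation $\sum_iT_ib_i=0$ holds for every row $(T_1,\dots,T_n)$ in a set $\mathcal R\subseteq\F(E^n,E)$, then it holds throughout $\langle\mathcal R\rangle$.
\end{itemize}

\section*{A Factorization Lemma}

For $T\in\F_0(X,E)$ and $l\ge1$ put
\[
\mu_l(T)=\inf\{\|U\|\|S\|: T=US,\ S\in\F_0(X,E^l),\ U\in\F_0(E^l,E),\ \ker S\supseteq\ker T\}.
\]
We say that $\F_0(X,E)$ \emph{factors uniformly} if there are $l$ and $C$ such that $\mu_l(T)\le C\|T\|$ for all $T\in\F_0(X,E)$.

The kernel condition means that each component of $S$ lies in $\F_0(E)T$. Clearly $\mu_{l+1}\le\mu_l$. The infimum is unchanged if $U$ is only required to be approximable. Indeed, $U$ may be replaced by $U_0+(U-U_0)Q$, where $Q$ is a projection onto the range of $S$ and $U_0$ is a finite rank operator close to $U$.

A subspace of dimension $d$ is the range of a projection of norm at most $d$. Taking such a projection for $U$ gives $\mu_1(T)\le\operatorname{rank}(T)\|T\|$. Combining two factorizations, each scaled so that $\|U\|=\|S\|$, gives
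\begin{equation}\label{subadd}
\mu_{l+l'}(T+T')\le\mu_l(T)+\mu_{l'}(T')\quad\text{if }\ \ker(T+T')=\ker T\cap\ker T'.
\end{equation}

In \cite{Jo1} and \cite{Wi} a series of finite rank operators is factored by sending its terms through different summands of $C_p$. A general space has no such summands. The next lemma shows that finitely many copies of $E$ still provide enough room.

\begin{lemma}\label{splice}
Suppose that $\F_0(X,E)$ factors uniformly, and let $(R_k)$ be a Cauchy sequence in $\F_0(X,E)$. Then there are an integer $L$, a subsequence $(R_{k_j})$, an operator $S\in\F(X,E^L)$ with components in $\langle R_1,R_2,\dots\rangle$, and a Cauchy sequence $(V_j)$ in $\F_0(E^L,E)$, such that $R_{k_j}=V_jS$ for all $j$. If $R_k\to0$, we can arrange that $V_j\to0$.
\end{lemma}

\begin{proof}
Take $l$ from the hypothesis and put $F=E^{l+1}$. Let $Q$ be a finite rank projection on $F$. Closed subspaces of $F$ of the same finite codimension are isomorphic, so $\ker Q\cong E^l\oplus E_0$ for some $E_0\subseteq E$. Hence there are operators $\beta:E^l\to F$ and $\alpha:F\to E^l$ with $\alpha\beta=1$, $Q\beta=0$ and $\alpha Q=0$. Inserting $\alpha\beta$ into the given factorizations, we obtain a constant $C(Q)$ such that every $T\in\F_0(X,E)$ factors through $F$ by finite rank operators with
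\begin{equation}\label{avoid}
\begin{gathered}
T=US,\qquad \ker S\supseteq\ker T,\qquad UQ=0,\qquad QS=0,\\
\|U\|^2=\|S\|^2\le C(Q)\|T\|.
\end{gathered}
\end{equation}

Let $R_\infty=\lim R_k$, and start with $k_0=0$, $R_0=0$ and $Q_1=Q_2=0$. At step $j$ the projections $Q_j$ and $Q_{j+1}$ are known. Choose $k_j>k_{j-1}$ with
\[
\max\{C(Q_j),C(Q_{j+1})\}\,\|R_\infty-R_{k_j}\|\le4^{-j}.
\]
Put $T_j=R_{k_j}-R_{k_{j-1}}$ if $R_\infty\ne0$, and $T_j=R_{k_j}$ if $R_\infty=0$. Factor $T_j=U_jS_j$ as in \eqref{avoid} with $Q=Q_j$. Then choose a finite rank projection $Q_{j+2}$ whose range contains the ranges of $S_1,\dots,S_j$ and whose kernel lies in the kernels of $U_1,\dots,U_j$.

For $j\ge2$ we have $\|U_j\|^2=\|S_j\|^2\le5\cdot4^{-j}$. For $i\le j-2$ we have $U_iS_j=U_iQ_jS_j=0$ and $U_jS_i=U_jQ_jS_i=0$. Now put $E^L=F\oplus F$, and let the $j$th factorization pass through the first copy of $F$ for odd $j$ and through the second for even $j$. Then $U_iS_j=0$ for all $i\ne j$, so $S=\sum_jS_j$ satisfies $U_jS=T_j$. The components of $S_j$ lie in $\F_0(E)T_j$, so those of $S$ lie in $\langle R_1,R_2,\dots\rangle$. Take $V_j=U_1+\dots+U_j$ if $R_\infty\ne0$, and $V_j=U_j$ if $R_\infty=0$.
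\end{proof}

\section*{Right Flatness of $\F(E)$}

Approximate identities are not required to be bounded. Thus $\F(E)$ has a left approximate identity exactly when $T\in\langle T\rangle$ for all $n$ and all $T\in\F(E^n,E)$.

\begin{thm}\label{char}
Let $E$ be any Banach space. These conditions are equivalent:
\begin{enumerate}
\item[(i)] $\F(E)$ is right flat;
\item[(ii)] $\F(E)$ satisfies $(*)$;
\item[(iii)] {\rm(a)} $\F(E)$ has a left approximate identity, and {\rm(b)} $\F_0(E^n,E)$ factors uniformly for each $n$;
\item[(iv)] $\F(E)$ is right universally flat.
\end{enumerate}
\end{thm}

\begin{proof}
Write $A=\F(E)$. Clearly (iv) implies (i).

\emph{(i) implies (ii).} We first show that $A=A^2$. Let $T\in A$. Since $T$ has arbitrarily small norm on suitable subspaces of finite codimension, Mazur's construction \cite[1.a]{LT} gives a normalized basic sequence $(x_k)$ with $\|Tx_k\|\le4^{-k}$. Let $(x_k^*)$ be a bounded biorthogonal sequence in $E^*$, and put
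\[
a=\sum_k2^kTx_k\otimes x_k^*,\qquad b=\sum_k2^{-k}x_k\otimes x_k^*.
\]
Then $a,b\in A$ and $(T-ab)b=0$. By flatness, $T-ab=\sum_jy_j(\lambda_j1+a_j)$, where $y_j,a_j\in A$ and $(\lambda_j1+a_j)b=0$. Thus $a_jx_k=-\lambda_jx_k$ for all $k$. Compactness of $a_j$ forces $\lambda_j=0$, and so $T\in A^2$.

Now apply the flatness criterion to a relation as in $(*)$, and write each resulting $y_j$ as $\sum_ku_{jk}z_{jk}$ with $u_{jk},z_{jk}\in A$. The row $U=(u_{jk})$ and the matrix $S$ with entries $z_{jk}a_{ji}\in A$ are as required.

\emph{(ii) implies (iii)(a).} Let $T\in\F(E^n,E)$, and let $\varphi\in\F(E^n,E)^*$ annihilate $\langle T\rangle$. We must show that $\varphi(T)=0$. For any $l$ and any $S\in\F(E^n,E^l)$, define $S^\varphi\in\F(E,E^l)$ by
\[
f(S^\varphi x)=\varphi\big((x\otimes f)S\big)\qquad(x\in E,\ f\in(E^l)^*).
\]
For finite rank $S$ this defines a finite rank operator of norm at most $\|\varphi\|\|S\|$, and the definition extends by continuity. We have $(VS)^\varphi=VS^\varphi$. Also, $S^\varphi=0$ if and only if $\varphi(US)=0$ for all $U\in\F(E^l,E)$. In particular $T^\varphi=0$.

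By $(*)$ with $b=0$ we can write $T=US$, and then $US^\varphi=0$. A second application of $(*)$ gives $U=U'S'$ with $(S'S)^\varphi=S'S^\varphi=0$. Hence $\varphi(T)=\varphi(U'S'S)=0$.

\emph{(ii) implies (iii)(b).} Let $X=E^n$, and suppose that $\F_0(X,E)$ does not factor uniformly. Let $D\subseteq X$ have finite dimension $d$. Given $T\in\F_0(X,E)$, take a projection $Q$ of $E$ onto $T(D)$ with $\|Q\|\le d$. Then $(1-Q)T$ vanishes on $D$ and has norm at most $(1+d)\|T\|$. By \eqref{subadd},
\[
\mu_{l+1}(T)\le\mu_l((1-Q)T)+d^2\|T\|.
\]
So for every $l$ the ratio $\mu_l(T)/\|T\|$ is unbounded even on the operators vanishing on $D$.

Starting from $D_0=0$, we can therefore choose operators $T_k\in\F_0(X,E)$ and finite dimensional subspaces $D_k\supseteq D_{k-1}$ inductively as follows. First choose $T_k$ with
\[
T_k|_{D_{k-1}}=0,\qquad \|T_k\|\le2^{-k},\qquad \mu_k(T_k)\ge k.
\]
Then $M_k=\bigcap_{j\le k}\ker T_j$ has finite codimension. Choose $D_k$ so large that each $x\in X$ is congruent modulo $M_k$ to some $x'\in D_k$ with $\|x'\|\le2\|x\|$.

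Every $T_j$ vanishes on the closed span $N$ of the spaces $D_k\cap M_k$. Let $(z_k)$ be dense in the unit ball of $N$, and let $(x_k^*)$ be a bounded sequence biorthogonal to a sequence in $E$. Then $b=\sum_k2^{-k}z_k\otimes x_k^*$ belongs to $\F(E,X)$, and its range is dense in $N$. Apply $(*)$ to $T=\sum_jT_j$ and $b$. We get $T=US$, with $U\in\F(E^l,E)$ and $S|_N=0$.

Since $X=D_k+M_k$ and $S$ vanishes on $D_k\cap M_k$, there is a finite rank operator $S_k:X\to E^l$ which equals $S$ on $D_k$ and vanishes on $M_k$. It satisfies $\|S_k\|\le2\|S\|$ and $US_k=T_1+\dots+T_k$. For $k\ge2$ the difference $S_k-S_{k-1}$ vanishes on $D_{k-1}+M_k$. This space is $\ker T_k$, because $X=D_{k-1}+M_{k-1}$ and $T_k$ vanishes on $D_{k-1}$. As $T_k=U(S_k-S_{k-1})$, we obtain
\[
k\le\mu_k(T_k)\le\mu_l(T_k)\le4\|U\|\|S\|
\]
for all $k>l$, which is absurd.

\emph{(iii) implies (iv).} Let $A$ be a right ideal in $R$, and let $T=(T_1,\dots,T_n)\in\F(E^n,E)$ satisfy $\sum_iT_ib_i=0$ with $b_i\in R$. By (a) there are $R_k\in\F_0(E)T$ converging to $T$. By (b) and Lemma~\ref{splice}, $T=US$, where $U=\lim V_j$ is approximable and the rows of $S$ lie in $\langle T\rangle$. By $(\dagger)$ each row of $S$ satisfies the given relation. This is the flatness criterion.
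\end{proof}

Johnson's space $C_p$ is the $\ell_p$-sum (the $c_0$-sum if $p=\infty$) of a sequence of finite dimensional spaces which is dense, in the Banach--Mazur distance, among all finite dimensional spaces \cite{Jo1}. It has the approximation property. The case $E=X\oplus C_1$ of the next result is Willis's theorem. The passage from an approximate identity to the approximation property follows an idea studied by Casazza and Jarchow \cite{CJ}.

\begin{corollary}\label{local}
Suppose that there are $l$ and $C$ such that $\mu_l(\iota)\le C$ for the inclusion $\iota$ of every finite dimensional subspace into $E$. Then the conditions of Theorem~\ref{char} hold if and only if $E$ has the approximation property. This applies to $E=X\oplus C_p$ for every Banach space $X$ and every $1\le p\le\infty$.
\end{corollary}

\begin{proof}
Factoring an operator through its range shows that $\F_0(Y,E)$ factors uniformly for every $Y$. So (b) holds. The approximation property clearly gives (a).

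Conversely, assume (a). A compact subset of $E$ lies in the closed convex hull of a null sequence $(x_k)$. The operator $T:\ell_1\to E$ with $Te_k=x_k$ is approximable, so Lemma~\ref{splice} gives $T=US$ with $U\in\F(E^L,E)$. By (a) there is $V\in\F_0(E)$ making $\|VU-U\|$ as small as we please. Then $\sup_k\|Vx_k-x_k\|$ is also small, and the approximation property follows.

Finally, every finite dimensional space is $2$-isomorphic to a $1$-complemented subspace of $C_p$. Hence $X\oplus C_p$ satisfies the hypothesis with $l=1$.
\end{proof}

\section*{Flatness without the Approximation Property}

We use two theorems of Pisier. First, if $X_1^*$ and $X_2$ have cotype 2, then there is $C$ such that every $T\in\F_0(X_1,X_2)$ factors through a Hilbert space as $T=ab$ with $\|a\|\|b\|\le C\|T\|$ \cite{Pi1}. Second, there is a separable space $P$ without the approximation property such that $P$ and $P^*$ have cotype 2 \cite{Pi2}.

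\begin{thm}\label{noap}
If $X$ and $X^*$ have cotype $2$, then $\F(X\oplus\ell_2)$ is right universally flat. In particular, $E=P\oplus\ell_2$ fails the approximation property although $\F(E)$ is right universally flat.
\end{thm}

\begin{proof}
Put $E=X\oplus\ell_2$. Pisier's factorization applies to each $T\in\F_0(E^n,E)$. Replace the Hilbert space by the closure of the range of $b$, and then project onto the orthogonal complement of $\ker a$. The Hilbert space becomes finite dimensional, and $\ker b=\ker T$. Embedding it in the summand $\ell_2$ proves (b).

Now let $T\in\F(E^n,E)$. Write it as an absolutely convergent series of finite rank operators, and factor each term with factors of equal norm. The Hilbert sum of these factorizations gives $T=ab$, with $H$ a separable Hilbert space and $a:H\to E$ compact. After projecting onto $(\ker a)^\perp$, we may assume that $a^*(E^*)$ is dense in $H$. Let $P_m$ be the orthogonal projections onto an increasing sequence of finite dimensional subspaces of $a^*(E^*)$ with dense union. Then $P_m=V_ma$ for some $V_m\in\F_0(E,H)$, and $(aV_m)T=aP_mb\to T$. This proves (a), and Theorem~\ref{char} applies.
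\end{proof}

\section*{The Approximation Property without Flatness}

\begin{thm}\label{example}
There is a separable Banach space $E$ with the approximation property such that
\[
\Big\{\sum_{k=1}^\infty V_kU_k:\ U_k,V_k\in\K(E),\ \sum_k\|V_k\|\|U_k\|<\infty\Big\}
\]
has codimension $2^{\aleph_0}$ in $\K(E)=\F(E)$. In particular, $\K(E)$ is neither right flat nor H-unital.
\end{thm}

We shall arrange that every product of two compact operators on $E$ has cotype 2, while some compact operators do not. We first build a space $W$ whose finite rank operators are severely restricted, using the successive quotients of Pisier \cite{Pi2}, a method which goes back to Kisliakov. We then obtain the approximation property by extending $W$ by a space of cotype 2. This step uses the locally split quotient maps of Johnson \cite{Jo2} and, as in \cite{FJ}, a direct sum of spaces with the bounded approximation property.

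Give $\Omega_m=\{-1,1\}^m$ the uniform probability, with coordinates $\eps_i$ and Walsh functions $\eps_I=\prod_{i\in I}\eps_i$. For a finite family $(x_i)$ in a Banach space put
\[
\Rad(x_i)=\Ex\Big\|\sum_i\eps_ix_i\Big\|,\qquad w(x_i)=\sup_{\|x^*\|\le1}\Big(\sum_i|x^*(x_i)|^2\Big)^{1/2}.
\]
The signs in $\Rad$ are independent, whatever the index set. For a vector valued function $f=\sum_I\eps_I\hat f(I)$ and $0\le t\le1$, put $N_tf=\sum_It^{|I|}\eps_I\hat f(I)$. This is convolution with a probability measure, so it is a contraction on every vector valued $L_p$. We need two classical inequalities. The $L_2$-norm of $\sum\eps_ix_i$ is at most $\sqrt2\Rad(x_i)$ \cite{LO}, and $\|N_{1/2}f\|_5\le\|f\|_2$ for scalar $f$ \cite{Bon}.

Let $g_i$ be independent standard Gaussian variables over the scalar field. If $a$ is an operator defined on a finite dimensional Hilbert space with orthonormal basis $(h_i)$, put $\ell(a)=\Ex\|\sum g_iah_i\|$. This does not depend on the basis, and $\Rad(ah_i)\le2\ell(a)$. The \emph{cotype $2$ constant} $\gamma(T)\in[0,\infty]$ of an operator $T$ is the least constant such that
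\[
\Big(\sum_i\|Tx_i\|^2\Big)^{1/2}\le\gamma(T)\,\Ex\Big\|\sum_ig_ix_i\Big\|
\]
for all finite families. It is subadditive and lower semicontinuous under pointwise convergence, and $\gamma(VTU)\le\|V\|\gamma(T)\|U\|$.

The first step is a version of Pisier's extension lemma from \cite{Pi2}. Let $B=L_1(\Omega_m)$, and let $B_0\subseteq B$ be the span of the coordinate functions, which we denote here by $r_1,\dots,r_m$. On $B_0$ we have $\|h\|_1\le\|h\|_2\le\sqrt2\|h\|_1$.

\begin{lemma}\label{push}
Let $X$ be finite dimensional, let $u:B_0\to X$ have norm at most $1/18$, and put
\[
X'=(X\oplus_1B)/\{(uh,-h):h\in B_0\}.
\]
Then $X$ embeds isometrically in $X'$, and the natural contraction $v:B\to X'$ extends $u$. Every finite family in $X'$ can be written as $x_i'=x_i+vb_i$, with $x_i\in X$, $b_i\in B$ and
\[
\Rad(x_i)+\tfrac1{16}\Rad(b_i)\le\Rad(x_i').
\]
\end{lemma}

\begin{proof}
The first two assertions are immediate. For a family of $k$ terms, choose $\psi:\Omega_k\to X$ and $\phi:\Omega_k\to B$ such that, pointwise, $\sum\eps_ix_i'=\psi+v\phi$ and $\|\sum\eps_ix'_i\|=\|\psi\|+\|\phi\|$. Let $z_i$ be the image of $x_i'$ in $X'/X=B/B_0$, so that $\phi+B_0=\sum\eps_iz_i$. Choose an odd function $\theta:\Omega_k\to B$ which lifts $\sum\eps_iz_i$ and has the same pointwise norm. Then $\|\theta\|_2\le\sqrt2\|\theta\|_1\le\sqrt2\|\phi\|_1$.

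Put $b_i=\hat\theta(\{i\})$ and $\beta=\sum\eps_ib_i$. Then $b_i$ lifts $z_i$. The function $\theta-\beta$ takes values in $B_0$ and has only Walsh terms of degree at least 3. Parseval's identity for the Hilbert norm on $B_0$ gives $\|N_{1/2}(\theta-\beta)\|_2\le\frac{\sqrt2}{8}\|\theta-\beta\|_2$. Therefore
\[
\tfrac12\|\beta\|_2=\|N_{1/2}\beta\|_2\le\|\theta\|_2+\tfrac14(\|\theta\|_2+\|\beta\|_2),
\]
and so $\Rad(b_i)\le\|\beta\|_2\le5\|\theta\|_2\le8\|\phi\|_1$.

The vectors $x_i=x_i'-vb_i$ belong to $X$, and $\sum\eps_ix_i=\psi+u(\phi-\beta)$. Hence $\Rad(x_i)\le\|\psi\|_1+\frac12\|\phi\|_1$. The result follows, because $\Rad(x_i')=\|\psi\|_1+\|\phi\|_1$.
\end{proof}

Fix $n$, and let $G_n=\ell_5^n$. We construct finite dimensional spaces $G_n=Y_{n,0}\subseteq Y_{n,1}\subseteq\cdots$. To pass from $Y_{n,j}$ to $Y_{n,j+1}$, take a family $(y_i)_{i\le m}$ in $Y_{n,j}$ with $w(y_i)\le1$, and apply Lemma~\ref{push} with $ur_i=y_i/26$. This is allowed because $\sqrt2/26<1/18$. The families are chosen as follows. When a space has been constructed we list, for each $m$, a countable dense set of its $m$-term families with $w\le1$. A diagonal enumeration ensures that every listed family is eventually used.

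Let $Y_n$ be the completion of $\bigcup_jY_{n,j}$, and put
\[
W=\Big(\bigoplus_nY_n\Big)_1,\qquad Z_n=\Big(\bigoplus_jY_{n,j}/G_n\Big)_1,\qquad Z=\Big(\bigoplus_nZ_n\Big)_1.
\]
The $m$-term families which were used are dense among all $m$-term families in $Y_n$ with $w\le1$. For each of them there is an odd function $f:\Omega_m\to Y_n$ with
\begin{equation}\label{f}
\|f\|_\infty\le26,\qquad \hat f(\{i\})=y_i\quad(i\le m),
\end{equation}
namely the odd part of $\omega\mapsto26\,v(2^m1_{\{\omega\}})$.

\begin{lemma}\label{ineq}
With $c=16\sqrt2$, finite families in $W$ satisfy
\begin{equation}\label{W}
\Big(\sum_i\|y_i\|^5\Big)^{1/5}\le c\Rad(y_i),\qquad
\Ex\Big\|\sum_I2^{-|I|}\eps_Iy_I\Big\|\le c\Rad(y_I).
\end{equation}
Moreover, $\gamma(1_Z)\le2c$.
\end{lemma}

\begin{proof}
In $\ell_p$, for $p=1$ or $5$, Khintchine's inequality gives $\|(\sum|x_i|^2)^{1/2}\|_p\le\sqrt2\Rad(x_i)$. The left side dominates $(\sum\|x_i\|^5)^{1/5}$, and it dominates $(\sum\|x_i\|^2)^{1/2}$ when $p=1$. For a family indexed by sets it also dominates $\Ex\|\sum2^{-|I|}\eps_Ix_I\|$, by Bonami's inequality in each coordinate. The resulting inequalities pass to $\ell_1$-sums, since $\Rad$ is additive over the summands and the other sides are subadditive.

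By repeated use of Lemma~\ref{push}, a family $(y_i)$ in $Y_{n,j}$ is the image, under a contraction, of a family $(x_i)$ in some $\ell_5^n\oplus_1\ell_1^d$ with $\Rad(x_i)\le16\Rad(y_i)$. This proves \eqref{W} in $Y_{n,j}$, and hence in $Y_n$ and in $W$.

The space $Y_{n,j+1}/G_n$ is obtained from $Y_{n,j}/G_n$ by the construction of Lemma~\ref{push}, with $u$ followed by the quotient map. This chain starts at $0$, so its families lift in the same way to $\ell_1^d$ alone. Hence $(\sum\|z_i\|^2)^{1/2}\le c\Rad(z_i)$ in every $Y_{n,j}/G_n$, and so in $Z$.
\end{proof}

The next proof uses the finite rank of an operator to absorb an error term, as in \cite{Pi1}.

\begin{lemma}\label{summing}
Let $H$ be a finite dimensional Hilbert space, $a:H\to Y_n$ an operator, and $U\in\F_0(Y_n,W)$. Then $\ell(Ua)\le c_1\|U\|\|a\|$, where $c_1=5200$.
\end{lemma}

\begin{proof}
Let $\rho$ be the supremum of $\Rad(Uy_i)$ over finite families with $w(y_i)\le1$. It is finite because $U$ is a finite sum of rank one operators. For $(y_i)$ and $f$ as in \eqref{f}, and $0<t\le1/2$,
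\[
t\sum_i\eps_iUy_i=UN_tf-\sum_{|I|\ge3}2^{-|I|}\eps_IUx_I,\qquad\text{where } x_I=(2t)^{|I|}\hat f(I).
\]
By Bessel's inequality, the family $(x_I)_{|I|\ge3}$ has $w(x_I)\le26(2t)^3$. Apply the second inequality in \eqref{W}, and take the supremum over the dense set of families $(y_i)$. This gives
\[
t\rho\le26\|U\|+208c\,t^3\rho.
\]
For $t=1/100$ we have $208ct^2<1/2$, so $\rho\le5200\|U\|$.

Now take an orthonormal basis $(h_i)$ of $H$, and form the family in which each $ah_i/\sqrt{2M}$ is repeated $2M$ times. In the complex case, multiply half the copies by $\sqrt{-1}$. This family has $w=\|a\|$. Letting $M\to\infty$, the central limit theorem gives $\ell(Ua)\le\rho\|a\|$.
\end{proof}

Each finite rank operator on $W$ thus improves summability by a fixed amount. We iterate this, in the manner of the composition theorem for $(q,2)$-summing operators in \cite{KRT}. Write $\pi_2$ for the 2-summing norm, and recall that $\pi_2(a)\le\sqrt{\dim H}\,\|a\|$ for an operator defined on $H$.

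\begin{lemma}\label{product}
There is a constant $c_2$ such that $\gamma(VU)\le c_2\|V\|\|U\|$ for all $U,V\in\F_0(W)$.
\end{lemma}

\begin{proof}
For $r,k\ge0$, let $\alpha_r(k)$ be the least constant such that
\[
\pi_2(U_r\cdots U_1a)\le\alpha_r(k)\,\ell(a)
\]
for all contractions $U_i\in\F_0(W)$ and all $a:H\to W$ with $H$ a Hilbert space of dimension at most $2^k$. The norm $\ell$ is additive over the summands of $W$. So it is enough to test operators $a$ with values in a single $Y_n$.

Choose an orthonormal basis $(h_s)$ successively, so that $\|ah_s\|$ is the norm of $a$ on $\{h_1,\dots,h_{s-1}\}^\perp$. These numbers are nonincreasing, so \eqref{W} gives $\|ah_s\|\le2c\,s^{-1/5}\ell(a)$. For $0\le i\le k$, let $a_i$ be the restriction of $a$ to the span of the $h_s$ with $2^i\le s<2^{i+1}$. Its domain has dimension at most $2^i$, and $\|a_i\|\le2c\,2^{-i/5}\ell(a)$. We have $\pi_2(a_i)\le2^{i/2}\|a_i\|$ and, by Lemma~\ref{summing}, $\ell(U_1a_i)\le c_1\|a_i\|$. Summing over $i$ gives
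\[
\alpha_0(k)\le2c\sum_{i\le k}2^{3i/10},\qquad
\alpha_{r+1}(k)\le2cc_1\sum_{i\le k}2^{-i/5}\alpha_r(i).
\]
Hence $\alpha_0(k)=O(2^{3k/10})$, then $\alpha_1(k)=O(2^{k/10})$, and finally $c_2=\sup_k\alpha_2(k)$ is finite. Since $(\sum\|VUah_s\|^2)^{1/2}\le\pi_2(VUa)$ for every orthonormal basis, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{example}]
Let $q_n:Z_n\to Y_n/G_n$ add the coordinates, and define
\[
E_n=\{(y,z)\in Y_n\oplus_1Z_n:\ y+G_n=q_nz\},\qquad E=\Big(\bigoplus_nE_n\Big)_1\subseteq W\oplus_1Z.
\]
The second coordinate maps $E_n$ onto $Z_n$, with finite dimensional kernel $G_n$. Thus $E_n\cong G_n\oplus Z_n$, which is an $\ell_1$-sum of finite dimensional spaces. The approximation property is preserved by isomorphisms and by $\ell_1$-sums. So the separable space $E$ has it, and $\K(E)=\F(E)$.

Let $\pi:E\to W$ be the first coordinate, and put $W_j=\bigoplus_{n\le j}Y_{n,j}$. Define $\sigma_j:W_j\to E$ by sending $y\in Y_{n,j}$ to $(y,z)\in E_n$, where $z$ has $y+G_n$ in position $j$ and zeros elsewhere. Then $\|\sigma_j\|\le2$, and $\pi\sigma_j$ is the identity on $W_j$. The spaces $W_j$ increase and have dense union. Hence $\pi$ is onto, and therefore open, and $\bigcup_j\pi^{-1}(W_j)$ is dense in $E$.

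Fix a free ultrafilter on $\mathbb N$. For $U\in\F_0(E)$ and $y\in\bigcup_jW_j$, let $\tilde Uy$ be the limit of $U\sigma_jy$ along it. This defines $\tilde U\in\F_0(W,E)$ with $\|\tilde U\|\le2\|U\|$. On $\bigcup_j\pi^{-1}(W_j)$, the operator $U-\tilde U\pi$ is the pointwise limit of $U(1-\sigma_j\pi)$. Now $1-\sigma_j\pi$ has norm at most 3 and takes values in $\ker\pi\subseteq Z$. By Lemma~\ref{ineq} and density,
\begin{equation}\label{error}
\gamma(U-\tilde U\pi)\le6c\|U\|.
\end{equation}
For $U,V\in\F_0(E)$ write
\[
VU=(V-\tilde V\pi)U+\tilde V\pi(U-\tilde U\pi)+\tilde V\pi\tilde U\pi.
\]
The first two terms are controlled by \eqref{error}. Regard the third as an operator into $W\oplus_1Z$. Its $W$-component is $(\pi\tilde V)(\pi\tilde U)\pi$, which is controlled by Lemma~\ref{product}. Its $Z$-component is controlled by $\gamma(1_Z)$. So there is a constant $c_3$ with
\[
\gamma(VU)\le c_3\|V\|\|U\|.
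\]
By lower semicontinuity this holds for all $U,V\in\K(E)$, and $\gamma$ is finite on the subspace in the statement.

Let $e_1,\dots,e_n$ be the unit vectors of $G_n$, which sits isometrically in $E_n$ as $G_n\oplus0$. Extend their coordinate functionals to norm one functionals $f_i$ on $E_n$, and put
\[
T_n=n^{-1/5}\sum_{i\le n}e_i\otimes f_i\in\F_0(E_n).
\]
Then $\|T_n\|\le1$. Also $(\sum\|T_ne_i\|^2)^{1/2}=n^{3/10}$, while $\Ex\|\sum g_ie_i\|\le2n^{1/5}$. Thus $\gamma(T_n)\ge\frac12n^{1/10}$.

For $0<s<1/10$, the diagonal operator $\bigoplus_nn^{-s}T_n$ is approximable. A nontrivial linear combination of these operators has $n$th block $\lambda_nT_n$, where $|\lambda_n|n^{1/10}\to\infty$. Its cotype 2 constant is therefore infinite. So the codimension is at least $2^{\aleph_0}$, which is the cardinality of $\K(E)$. Finally, H-unitality and $(*)$ each imply $\K(E)=\K(E)^2$, so the last assertion follows from Theorem~\ref{char}.
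\end{proof}

\section*{H-unitality of $\F(E)$}

Condition (b) of Theorem~\ref{char} has homological consequences by itself.

\begin{thm}\label{hunital}
Suppose that $\F_0(E^n,E)$ factors uniformly for each $n$. Then $\F(E)$ is H-unital. It also has flat dimension at most one over every unital algebra $R$ containing it as a right ideal.
\end{thm}

\begin{proof}
Put $A=\F(E)$. Let $M$ be the space of Cauchy sequences in $\F_0(E)$, and $M_0$ the subspace of null sequences. Right multiplication by $b\in R$ is continuous on $A$. It also preserves finite rank, since $Tb=Q(Tb)$ when $Q$ is a finite rank projection with $QT=T$. So taking limits gives an exact sequence of right $R$-modules
\[
0\longrightarrow M_0\longrightarrow M\longrightarrow A\longrightarrow0.
\]
Passing to a subsequence is an endomorphism of this exact sequence which is the identity on $A$.

For a right $A$-module $X$, let $C(X)$ be the complex with terms $X\otimes A^{\otimes r}$, $r\ge0$, and differential given by the formula for $\delta$. Thus $C(A)$ is \eqref{bar}. We claim that every cycle in $C(M)$ or $C(M_0)$ becomes a boundary on passing to a suitable subsequence.

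Let $z=\sum_{i\le n}m_i\otimes c_i$ be such a cycle, with $c_i\in A^{\otimes r}$. The row $(m_1,\dots,m_n)$ is a Cauchy, respectively null, sequence $(R_k)$ in $\F_0(E^n,E)$. Apply Lemma~\ref{splice}, and mark passage to the resulting subsequence by a prime. The entries of $(V_j)$ give elements $v_1,\dots,v_L$ of $M$, respectively $M_0$, with $m_i'=\sum_tv_tS_{ti}$.

Expansion in a basis of $A^{\otimes(r-1)}$ turns the equation $\delta(\sum_ix_i\otimes c_i)=0$ into a finite system of relations $\sum_ix_ib_i=0$ with $b_i\in A^\#$. (For $r=0$ the system is empty.) Each $R_k$ satisfies these relations. By $(\dagger)$, so does each row of $S$. Hence $s_t=\sum_iS_{ti}\otimes c_i$ is a cycle in $C(A)$, and
\[
\delta\Big(\sum_tv_t\otimes s_t\Big)=z'-\sum_tv_t\otimes\delta s_t=z'.
\]
This proves the claim.

Now use the long exact homology sequence of $0\to C(M_0)\to C(M)\to C(A)\to0$. Let $\xi$ be a homology class of $C(A)$. By naturality, its image under the connecting map is fixed by every passage to a subsequence. By the claim, that image is zero. Thus $\xi$ is the image of a class $\eta$ of $C(M)$. It is also the image of $\eta'$ for every subsequence, so the claim gives $\xi=0$. Hence $A$ is H-unital.

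For the second assertion, take a free resolution $P_\bullet$ of a left $R$-module $N$, and use $X\otimes_RP_\bullet$ in place of $C(X)$. The claim remains true in degrees $r\ge1$. Indeed, the cycle condition is again a finite system of relations, now over $R$. So $s_t=\sum_iS_{ti}c_i$ is a cycle in $P_r$, and hence a boundary, and therefore $z'=\sum_tv_t\otimes s_t$ is a boundary. The same long exact sequence argument gives $\Tor_r^R(A,N)=0$ for $r\ge2$.
\end{proof}

Combining this with Corollary~\ref{local} and its proof gives the following.

\begin{corollary}\label{cp}
For every Banach space $X$ and every $1\le p\le\infty$, the algebra $\F(X\oplus C_p)$ is H-unital. Its flat dimension as a right module over its unitization is $0$ if $X$ has the approximation property, and $1$ otherwise.
\end{corollary}

\section*{Remarks and Open Questions}

Neither half of condition (iii) in Theorem~\ref{char} can be omitted. The space of Theorem~\ref{example} satisfies (a) but not (b). If $X$ fails the approximation property, then $X\oplus C_p$ satisfies (b) but not (a).

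Gr{\o}nb{\ae}k \cite[Example 2.3]{Gr} observed that $\F(E)$ is self-induced if $E$ has the approximation property and multiplication maps $\F(E)\widehat\otimes\F(E)$ onto $\F(E)$. Theorem~\ref{example} shows that the second hypothesis does not follow from the first. It also shows that derivations from $\K(E)$ can be discontinuous when $E$ has the approximation property. Any nonzero linear functional vanishing on the dense subspace $\K(E)^2$ is such a derivation, into the one dimensional module with zero actions.

Our results characterize right flatness, but they do not characterize H-unitality.

\begin{ques}
Does $\F(E)=\F(E)^2$ imply that $\F(E)$ is H-unital?
\end{ques}

Willis also related left flatness to the approximation property of the dual space \cite[Theorem 2]{Wi}. Our construction does not decide whether that stronger hypothesis forces factorization.

\begin{ques}
If $E^*$ has the approximation property, must $\K(E)=\K(E)^2$?
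\end{ques}

In a counterexample $E^*$ would have to fail the bounded approximation property. For recent examples of such dual spaces, see \cite{Ma}.

\end{document}
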